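\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\BB}{\mathbf B}
\newcommand{\PP}{\mathscr P}
\newcommand{\Mo}{\mathring M}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\allowdisplaybreaks

\title{\bf A Short Proof of the Wasserstein Asymptotics for Subordinated Dirichlet Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the upper and lower bounds of H.~Li and B.~Wu for the Wasserstein convergence of the empirical measure of a subordinated Dirichlet diffusion on a compact manifold, conditioned on survival. The conditioning is removed at the outset, by showing that the distance to the limiting measure is H\"older continuous in total variation with an exponent above $1/2$. The precise constant then comes from a deterministic comparison with finitely many Fourier coefficients. The argument yields the exact limit for every Bernstein function, with no convexity assumption on the boundary, and the matching lower bound in the critical dimension.
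\end{abstract}

\noindent{\bf MSC 2020:} primary 60D05, 58J65; secondary 60J60, 60J76\\
{\bf Keywords:} Empirical measure, subordination, killed diffusion, Wasserstein distance, Kantorovich duality

\section{Introduction and main results}

Throughout, $M$ is a compact connected Riemannian manifold of dimension $d$ whose boundary $\partial M$ is smooth and nonempty. We write $\Mo$ for its interior, $\rho$ for its distance, $D$ for its diameter and $\PP$ for the set of its Borel probability measures, and we abbreviate $\int f\,\dd\gamma$ to $\gamma(f)$. Fix $V\in C^2(M)$ with $\mu:=\e^{V}\dd x\in\PP$. Let $(X_t)_{t\ge0}$ be the diffusion with generator $\mathcal L=\Delta+\nabla V$, and let $\tau$ be its first hitting time of $\partial M$. Its initial law $\nu$ is taken from $\PP_0:=\{\nu\in\PP:\nu(\Mo)>0\}$. For $p>0$ and $\gamma_0,\gamma_1\in\PP$, put
$$\W_p(\gamma_0,\gamma_1)=\inf_\pi\Big(\int_{M\times M}\rho^p\,\dd\pi\Big)^{1/(p\vee1)},$$
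where $\pi$ runs over the couplings of $\gamma_0$ and $\gamma_1$.

Let $\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\mathcal L$. Choose eigenfunctions $(\phi_m)_{m\ge0}$ forming an orthonormal basis of $L^2(\mu)$, with $\phi_0>0$ on $\Mo$, and set $\mu_0=\phi_0^2\mu$.

Denote by $\BB$ the class of Bernstein functions $B$ with $B(0)=0$ and $B'(0)>0$. Such functions are concave and strictly increasing; see \cite{SSV}. For $\alpha\in(0,1]$, let
$$\BB^\alpha=\Big\{B\in\BB:\liminf_{\lambda\to\infty}\frac{B(\lambda)}{\lambda^\alpha}>0\Big\},\qquad
\BB_\alpha=\Big\{B\in\BB:\limsup_{\lambda\to\infty}\frac{B(\lambda)}{\lambda^\alpha}<\infty\Big\}.$$
Given $B\in\BB$, take a subordinator $(S_t)_{t\ge0}$, independent of $X$, with $\E\e^{-\lambda S_t}=\e^{-tB(\lambda)}$. The subordinated process, its lifetime and its empirical measure are
$$X^B_t=X_{S_t\wedge\tau},\qquad \sigma=\inf\{t\ge0:S_t>\tau\},\qquad \mu_t^B=\frac1t\int_0^t\delta_{X_s^B}\,\dd s.$$
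We also set
$$\theta_m=\lambda_m-\lambda_0,\qquad b_m=B(\lambda_m)-B(\lambda_0),\qquad
\Sigma=\sum_{m=1}^\infty\frac2{\theta_mb_m}\in(0,\infty].$$

Li and Wu \cite{LW} determined the decay of $\E^\nu[\W_2(\mu_t^B,\mu_0)^2\,|\,T<\sigma]$ as $T\ge t\to\infty$, extending the work of F.-Y. Wang \cite{W1} on $B(\lambda)=\lambda$. Our aim is to prove their theorems by a much shorter route. We begin with the upper bounds.

\begin{thm}[Upper bounds]\label{TU}
Let $\nu\in\PP_0$ and $\alpha\in(0,1]$.
\begin{enumerate}
\item[$(1)$] For every $B\in\BB$,
$$\limsup_{t\to\infty}\ t\sup_{T\ge t}\E^\nu[\W_2(\mu_t^B,\mu_0)^2\,|\,T<\sigma]\le\Sigma.$$
If $B\in\BB^\alpha$ and $d<2(1+\alpha)$, then $\Sigma<\infty$.
\item[$(2)$] If $B\in\BB^\alpha$ and $d>2(1+\alpha)$, then
$$\limsup_{t\to\infty}\ t^{\frac2{d-2\alpha}}\sup_{T\ge t}\E^\nu[\W_2(\mu_t^B,\mu_0)^2\,|\,T<\sigma]<\infty.$$
\item[$(3)$] If $B\in\BB^\alpha$ and $d=2(1+\alpha)$, then
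$$\limsup_{t\to\infty}\ \frac t{\log t}\sup_{T\ge t}\E^\nu[\W_2(\mu_t^B,\mu_0)^2\,|\,T<\sigma]<\infty.$$
\end{enumerate}
\end{thm}

Each of these estimates has a counterpart from below.

\begin{thm}[Lower bounds]\label{TL}
Let $\nu\in\PP_0$ and $\alpha\in(0,1]$.
\begin{enumerate}
\item[$(1)$] For every $B\in\BB$,
$$\liminf_{t\to\infty}\ t\inf_{T\ge t}\E^\nu[\W_2(\mu_t^B,\mu_0)^2\,|\,T<\sigma]\ge\Sigma.$$
\item[$(2)$] If $B\in\BB_\alpha$ and $d>2(1+\alpha)$, then for every $p>0$,
$$\liminf_{t\to\infty}\ t^{\frac2{d-2\alpha}}\inf_{T\ge t}\big(\E^\nu[\W_p(\mu_t^B,\mu_0)\,|\,T<\sigma]\big)^{\frac2{p\wedge1}}>0.$$
\item[$(3)$] If $B\in\BB_\alpha$ and $d=2(1+\alpha)$, then
$$\liminf_{t\to\infty}\ \frac t{\log t}\inf_{T\ge t}\E^\nu[\W_2(\mu_t^B,\mu_0)^2\,|\,T<\sigma]>0.$$
\end{enumerate}
\end{thm}

Together, the first parts of the two theorems identify the limit.

\begin{cor}\label{C}
For all $B\in\BB$ and $\nu\in\PP_0$, uniformly in $T\ge t$,
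$$\lim_{t\to\infty}t\,\E^\nu[\W_2(\mu_t^B,\mu_0)^2\,|\,T<\sigma]
=\sum_{m=1}^\infty\frac2{(\lambda_m-\lambda_0)[B(\lambda_m)-B(\lambda_0)]}\in(0,\infty].$$
\end{cor}

\begin{rem}
(i) Theorems \ref{TU} and \ref{TL} contain \cite[Theorems 1.1 and 1.3]{LW} and strengthen them in three ways. There, the constant in front of $\Sigma$ is shown to be $1$ in the upper bound only when $\alpha>1/2$ and $d<6\alpha-2$. In the lower bound it is shown to be $1$ only when $\partial M$ is convex. Finally, Theorem \ref{TL}(3) is left open.

(ii) For conservative subordinated diffusions, including subordinations of the diffusion conditioned never to reach $\partial M$, Wang \cite{W2} later developed an abstract theory. It gives the sharp upper constant throughout the subcritical range and a lower bound in the critical dimension, under assumptions on heat kernels, gradients and Wasserstein contraction. Its sharp lower constant still relies on convexity. The survey \cite{W3} records an undetermined constant for non-convex boundaries even when $B(\lambda)=\lambda$, and we have not found Corollary \ref{C} for such boundaries in the literature.

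(iii) To reach the precise constant, \cite{LW,W1,W2} smooth the empirical measure by a heat semigroup and then control its density. We use no smoothing for this purpose. Nor do we need sharp heat kernel bounds, semigroup gradient estimates, curvature bounds or Wasserstein contraction. The external inputs are Weyl's law, textbook elliptic regularity and Kantorovich duality.
\end{rem}

The study of this problem goes back to \cite{WZ} for ergodic diffusions and to \cite{WW} for their subordinations, both building on the approach of \cite{AST} to optimal matching. Other Wasserstein distances and moments are treated in \cite{WWZ,SW}. The distance from the conditional mean of the empirical measure to $\mu_0$, which is a different quantity, is the subject of \cite{WW26}.

Several of our steps come from earlier work. Lemma \ref{LP} is the inequality of Peyre \cite{Pey} and Ledoux \cite{Led}, proved by the Hamilton--Jacobi method of \cite{AST,Led}. Splitting a perturbation into a bounded part and a remainder of small negative Sobolev norm, as in Lemma \ref{LU}, parallels the differentiability argument of \cite{GKNR}. Lemma \ref{LL} quantifies the linearization in \cite[Section 7]{OV}. The passage from an $L^2$ bound to a uniform one in Lemma \ref{LS} is in the spirit of \cite{BJR}. Lemma \ref{LM} is a form of the familiar convergence to the $Q$-process; see \cite{CV}. The smoothing used in high dimensions, and the time discretization behind Theorem \ref{TL}(2), follow \cite{WZ,WW,LW}. All these steps are proved below.

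Section 2 reduces the problem to a stationary process. The upper bounds are proved in Section 3 and the lower bounds in Section 4.

\section{Preparations}

Fix $B\in\BB$ and $\nu\in\PP_0$. The positive constants $c,C,k$ depend only on $M,V,B,\nu,\alpha$ and may change from line to line. We write $\|\cdot\|_2$ for the $L^2(\Pp)$ norm of a random variable, and $\|\nabla f\|$ for $\mu_0(|\nabla f|^2)^{1/2}$.

\paragraph{Eigenfunctions.}
Weyl's law \cite{Ch} gives $cm^{2/d}\le\theta_m\le Cm^{2/d}$ for $m\ge1$. Since $b_m\ge b_1>0$, it follows that
\begin{equation}\label{weyl}
\theta_mb_m\ge cm^{\frac{2(1+\alpha)}d}\ \text{ if }B\in\BB^\alpha,\qquad
\theta_mb_m\le Cm^{\frac{2(1+\alpha)}d}\ \text{ if }B\in\BB_\alpha.
\end{equation}

For functions vanishing on $\partial M$, the global elliptic estimates \cite[Theorems 9.13 and 6.6]{GT} read
$$\|u\|_{W^{2,q}}\le C_q(\|\mathcal Lu\|_{L^q}+\|u\|_{L^q})\quad(1<q<\infty),\qquad
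\|u\|_{C^{2,1/2}}\le C(\|\mathcal Lu\|_{C^{0,1/2}}+\|u\|_\infty).$$
Start from $\|\phi_m\|_{L^2(\mu)}=1$ and alternate these with the Sobolev embedding finitely many times. Each step costs a factor $C(1+\lambda_m)$, so $\|\phi_m\|_{C^{2,1/2}}\le Cm^k$ for $m\ge1$. In collar coordinates $(z,r)$, where $r=\rho(\cdot,\partial M)$, we have $\phi_m(z,r)/r=\int_0^1\partial_r\phi_m(z,ur)\,\dd u$. Moreover $\phi_0\ge cr$ by Hopf's lemma. Hence the functions $\psi_m:=\phi_m/\phi_0$, which form an orthonormal basis of $L^2(\mu_0)$ with $\psi_0=1$, satisfy
\begin{equation}\label{poly}
\|\psi_m\|_{C^{1,1/2}(M)}\le Cm^k,\qquad m\ge1.
\end{equation}
A ball of radius $r\le D$ contains a set of volume at least $cr^d$ on which $\phi_0\ge cr$. Therefore
\begin{equation}\label{vol}
cr^{d+2}\le\mu_0(\{y:\rho(x,y)\le r\})\le Cr^d,\qquad x\in M,\ 0<r\le D.
\end{equation}

The $C^1$ vector field $\phi_0^2\nabla\psi_m=\phi_0\nabla\phi_m-\phi_m\nabla\phi_0$ vanishes on $\partial M$, and its divergence with respect to $\mu$ is $-\theta_m\phi_0^2\psi_m$. Thus $\mu_0(\langle\nabla f,\nabla\psi_m\rangle)=\theta_m\mu_0(f\psi_m)$ for Lipschitz $f$. In particular the fields $\nabla\psi_m/\sqrt{\theta_m}$, $m\ge1$, are orthonormal, and Bessel's inequality gives
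\begin{equation}\label{bessel}
\sum_{m\ge1}\theta_m\,\mu_0(f\psi_m)^2\le\|\nabla f\|^2.
\end{equation}

Let $P^D_rf(x)=\E^x[f(X_r);r<\tau]$. Its ground state transform
$$P_r^0f:=\e^{\lambda_0r}\phi_0^{-1}P_r^D(\phi_0f)=\sum_{m\ge0}\e^{-\theta_mr}\mu_0(f\psi_m)\psi_m$$
is a Markov semigroup on $\Mo$, symmetric in $L^2(\mu_0)$. For $r>0$ the series converges uniformly, by \eqref{poly}. We need two consequences of \eqref{bessel}.

First, for a finite signed measure $\xi$ on $\Mo$ with $\xi(1)=0$, put $\|\xi\|_{-1}^2=\sum_{m\ge1}\xi(\psi_m)^2/\theta_m$. If this is finite, then
\begin{equation}\label{dual}
|\xi(f)|\le\|\xi\|_{-1}\|\nabla f\|\qquad\text{for all Lipschitz }f.
\end{equation}
Indeed, Cauchy--Schwarz gives this bound for $|\xi(P_r^0f)|$, and $P_r^0f\to f$ boundedly on $\Mo$ as $r\downarrow0$.

Second, $2\mu_0(f^2-fP_r^0f)\le2r\|\nabla f\|^2$. Apply this to the coordinates of a smooth embedding of $M$ in Euclidean space. Such an embedding is bi-Lipschitz, so
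\begin{equation}\label{disp}
\int P_r^0\big(\rho(x,\cdot)^2\big)(x)\,\mu_0(\dd x)\le Cr,\qquad r\ge0.
\end{equation}

\paragraph{The stationary process.}
The measure $\eta_s(\dd u):=\e^{B(\lambda_0)s-\lambda_0u}\,\Pp(S_s\in\dd u)$ is a probability measure, and
\begin{equation}\label{tilt}
\int\e^{-zu}\,\eta_s(\dd u)=\e^{-s[B(\lambda_0+z)-B(\lambda_0)]},\qquad z\ge0.
\end{equation}
We have $\{S_s<\tau\}\subset\{s<\sigma\}\subset\{S_s\le\tau\}$. When $X_0=x\in\Mo$, these events agree almost surely, because $\tau$ has no atoms. So, on $\Mo$,
$$K_sf(x):=\e^{B(\lambda_0)s}\,\E^x[f(X_s^B);s<\sigma]=\int\e^{\lambda_0u}P_u^Df(x)\,\eta_s(\dd u).$$
The Doob transform $Q_sf:=\phi_0^{-1}K_s(\phi_0f)=\int P_u^0f\,\eta_s(\dd u)$ is a Markov semigroup, symmetric in $L^2(\mu_0)$, with $Q_s\psi_m=\e^{-b_ms}\psi_m$. Let $Y$ be the stationary reversible process on $\Mo$ with this semigroup. Explicitly, for bounded functionals $F$ of a c\`adl\`ag path on $[0,\ell]$,
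\begin{equation}\label{Y}
\E F(Y)=\e^{B(\lambda_0)\ell}\int\phi_0(x)\,\E^x[F(X^B)\phi_0(X^B_\ell);\ell<\sigma]\,\mu(\dd x).
\end{equation}
Away from the two ends of the time interval, the conditioned process is close in law to $Y$.

\begin{lem}\label{LM}
Let $a,\ell>0$ and $T\ge\ell+2a$. For every measurable functional $F$ of a path on $[0,\ell]$ with $0\le F\le1$,
$$\big|\E^\nu[F(X^B_{a+\cdot})\,|\,T<\sigma]-\E F(Y)\big|\le C\e^{-b_1a}.$$
\end{lem}

\begin{proof}
Let $\Pi f=\mu(\phi_0f)\phi_0$, and take operator norms on the bounded functions on $\Mo$. We have $\|\e^{\lambda_0u}P_u^D-\Pi\|\le C\e^{-\theta_1u}$ for all $u\ge0$. This is trivial for $u\le1$, and for $u\ge1$ it follows from the eigenfunction expansion and \eqref{poly}. Integrating against $\eta_s$ and using \eqref{tilt} gives
$$\|K_s-\Pi\|\le C\e^{-b_1s},\qquad s\ge0.$$
Define $Gf(x)=\e^{B(\lambda_0)\ell}\,\E^x[F(X^B)f(X_\ell^B);\ell<\sigma]$, so that $\|G\|\le\|K_\ell\|\le C$. Starting points on $\partial M$ survive until time $T$ with probability at most $\Pp(S_T=0)\le\e^{-B(\lambda_1)T}$. By the Markov property and \eqref{Y},
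\begin{align*}
\e^{B(\lambda_0)T}\,\E^\nu[F(X^B_{a+\cdot});T<\sigma]
&=\int_{\Mo}K_aGK_{T-\ell-a}1\,\dd\nu+O(\e^{-b_1T})\\
&=\nu(\Pi G\Pi1)+O(\e^{-b_1a})\\
&=\nu(\phi_0)\mu(\phi_0)\,\E F(Y)+O(\e^{-b_1a}).
\end{align*}
Since $\nu(\phi_0)\mu(\phi_0)>0$, dividing by the same identity for $F=1$ proves the claim for large $a$. For bounded $a$ it is trivial.
\end{proof}

Let $L_\ell=\ell^{-1}\int_0^\ell\delta_{Y_s}\,\dd s$. For a probability measure $\gamma$ on $\Mo$ and $N\ge1$, put
$$A_N(\gamma)^2=\sum_{m=1}^N\frac{\gamma(\psi_m)^2}{\theta_m},\qquad
R_N(\gamma)^2=\sum_{m>N}\frac{\gamma(\psi_m)^2}{\theta_m},\qquad
\Sigma_N=\sum_{m=1}^N\frac2{\theta_mb_m}.$$

\begin{lem}\label{LMo}
For $\ell>0$ and $m,N\ge1$,
\begin{gather}
\Big(1-\frac1{b_1\ell}\Big)\frac2{b_m\ell}\le\E L_\ell(\psi_m)^2\le\frac2{b_m\ell},\label{m2}\\
\big\|A_N(L_\ell)^{3/2}\big\|_2\le CN^k\ell^{-3/4}.\label{m4}
\end{gather}
\end{lem}

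\begin{proof}
Write $\psi=\psi_m$ and $b=b_m$. Then \eqref{m2} follows from
$$\E L_\ell(\psi)^2=\frac2{\ell^2}\int_0^\ell(\ell-s)\e^{-bs}\,\dd s=\frac2{b\ell}\Big(1-\frac{1-\e^{-b\ell}}{b\ell}\Big).$$
For $s_1<s_2<s_3<s_4$, the Markov property, used forward at $s_3$ and backward at $s_2$, gives
$$\E\prod_{i=1}^4\psi(Y_{s_i})=\e^{-b(s_2-s_1)-b(s_4-s_3)}\,\E[\psi(Y_{s_2})^2\psi(Y_{s_3})^2].$$
The last expectation is at most $\|\psi\|_\infty^2$. Integrating, $\E L_\ell(\psi)^4\le12\|\psi\|_\infty^2(b\ell)^{-2}$. By \eqref{poly} and Minkowski's inequality, $\|A_N(L_\ell)^2\|_2\le CN^k/\ell$. Jensen's inequality now yields \eqref{m4}.
\end{proof}

\paragraph{Duality and the reduction.}
For Lipschitz $f$, let $H_0f=f$ and
$$H_sf(y)=\min_{x\in M}\Big\{f(x)+\frac{\rho(x,y)^2}{2s}\Big\},\qquad s>0.$$
This Hopf--Lax function is Lipschitz on $[0,1]\times M$ and nonincreasing in $s$. If $x$ attains the minimum, then the function $(s',y')\mapsto f(x)+(\rho(x,y)+\rho(y,y'))^2/(2s')$ touches $H_{s'}f(y')$ from above at $(s,y)$. So, for $y\in\Mo$ and wherever the derivatives exist,
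\begin{equation}\label{HJ}
|\nabla H_sf|(y)\le\frac{\rho(x,y)}s,\qquad
\partial_sH_sf(y)=-\frac{\rho(x,y)^2}{2s^2}\le-\frac12|\nabla H_sf|^2(y).
\end{equation}
Kantorovich duality \cite[Theorem 5.10]{Vi} states that
\begin{equation}\label{KD}
\tfrac12\W_2(\gamma_0,\gamma_1)^2=\max_{f\ \mathrm{Lipschitz}}\{\gamma_1(H_1f)-\gamma_0(f)\}.
\end{equation}
A maximizer can be chosen with $f(x)=\max_y\{H_1f(y)-\rho(x,y)^2/2\}$. For an optimal coupling $\pi$ and $\pi$-almost every $(x,y)$, the point $x$ then attains the minimum defining $H_1f(y)$.

Write $\|\gamma-\gamma'\|_{\rm var}=\sup_A|\gamma(A)-\gamma'(A)|$. The next lemma holds trivially with the exponent $1/2$. The small gain over $1/2$ is what allows us to discard the ends of the path.

\begin{lem}\label{LS}
For all $\gamma,\gamma'\in\PP$,
$$|\W_2(\gamma,\mu_0)-\W_2(\gamma',\mu_0)|\le C\|\gamma-\gamma'\|_{\rm var}^{\frac{d+4}{2d+6}}.$$
\end{lem}

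\begin{proof}
We may assume that $W:=\W_2(\gamma,\mu_0)>W':=\W_2(\gamma',\mu_0)$. Take $f$ and $\pi$ as above for $(\gamma_0,\gamma_1)=(\gamma,\mu_0)$, and let $g=H_1f$. After adding a constant, $\mu_0(g)=0$. Then $g$ is $D$-Lipschitz, and $\|f\|_\infty\le\|g\|_\infty\le D^2$.

By Rademacher's theorem and \eqref{HJ}, $|\nabla g|(y)\le\rho(x,y)$ for $\pi$-almost every $(x,y)$. Hence $\|\nabla g\|\le W$, and \eqref{bessel} gives $\mu_0(g^2)\le W^2/\theta_1$. On the other hand, $|g|\ge\|g\|_\infty/2$ on a ball of radius $\|g\|_\infty/(2D)$, so $\mu_0(g^2)\ge c\|g\|_\infty^{d+4}$ by \eqref{vol}. Thus $\|f\|_\infty\le CW^{2/(d+4)}$.

Using the same $f$ in \eqref{KD} for $(\gamma',\mu_0)$, we obtain
$$(W-W')W\le W^2-W'^2\le2(\gamma'-\gamma)(f)\le CW^{\frac2{d+4}}\|\gamma-\gamma'\|_{\rm var}.$$
Since $W-W'\le W$, this implies $(W-W')^{2-\frac2{d+4}}\le C\|\gamma-\gamma'\|_{\rm var}$.
\end{proof}

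Set $w(\ell)=\|\W_2(L_\ell,\mu_0)\|_2$. Whenever a large $t$ is given, we take
\begin{equation}\label{al}
a=(\log t)^2,\qquad \ell=t-2a.
\end{equation}

\begin{prp}\label{PR}
As $t\to\infty$,
$$\sup_{T\ge t}\Big|\big(\E^\nu[\W_2(\mu_t^B,\mu_0)^2\,|\,T<\sigma]\big)^{1/2}-w(\ell)\Big|=o(t^{-1/2}).$$
\end{prp}

\begin{proof}
Let $\bar\mu=\ell^{-1}\int_a^{t-a}\delta_{X_s^B}\,\dd s$, so that $\|\mu_t^B-\bar\mu\|_{\rm var}\le2a/t$. By Lemma \ref{LS}, on every path,
$$|\W_2(\mu_t^B,\mu_0)-\W_2(\bar\mu,\mu_0)|\le C(a/t)^{\frac{d+4}{2d+6}}=o(t^{-1/2}).$$
Since $\W_2\le D$, Lemma \ref{LM} gives
$$\big|\E^\nu[\W_2(\bar\mu,\mu_0)^2\,|\,T<\sigma]-w(\ell)^2\big|\le C\e^{-b_1a}=o(t^{-1}).$$
Now use Minkowski's inequality and $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$.
\end{proof}

As $\ell/t\to1$, it remains to estimate $w(\ell)$ in order to prove all our statements on $\W_2$.

\section{Upper bounds: proof of Theorem \ref{TU}}

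Our starting point is the following comparison with the norm $\|\cdot\|_{-1}$. The measures in it may be singular.

\begin{lem}\label{LP}
Let $\gamma_0,\gamma_1$ be probability measures on $\Mo$ with $\gamma_0\ge\kappa\mu_0$ for some $\kappa>0$. Then
$$\W_2(\gamma_0,\gamma_1)\le2\kappa^{-1/2}\|\gamma_1-\gamma_0\|_{-1}.$$
If also $\gamma_1\ge\kappa\mu_0$, the factor $2$ may be omitted.
\end{lem}

\begin{proof}
Let $\xi=\gamma_1-\gamma_0$, and assume $\|\xi\|_{-1}<\infty$. Put $\gamma_s=\gamma_0+\beta(s)\xi$ for $s\in[0,1]$. Then $\gamma_s\ge\kappa(s)\mu_0$, where we choose
$$\beta(s)=1-(1-s)^2,\ \ \kappa(s)=\kappa(1-s)^2\qquad\text{or}\qquad\beta(s)=s,\ \ \kappa(s)=\kappa$$
for the first and the second assertion, respectively.

For Lipschitz $f$, the function $s\mapsto\gamma_s(H_sf)$ is Lipschitz. By Fubini's theorem, for almost every $s$ the derivative $\partial_sH_sf$ exists $(\gamma_0+\gamma_1)$-almost everywhere, and it is nonpositive. So \eqref{dual} and \eqref{HJ} give, for almost every $s$,
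\begin{align*}
\frac{\dd}{\dd s}\gamma_s(H_sf)&\le\beta'(s)\,\xi(H_sf)+\kappa(s)\,\mu_0(\partial_sH_sf)\\
&\le\beta'(s)\|\xi\|_{-1}\|\nabla H_sf\|-\frac{\kappa(s)}2\|\nabla H_sf\|^2
\le\frac{\beta'(s)^2}{2\kappa(s)}\|\xi\|_{-1}^2.
\end{align*}
The ratio $\beta'(s)^2/\kappa(s)$ equals $4/\kappa$ in the first case and $1/\kappa$ in the second. Integrate over $[0,1]$ and apply \eqref{KD}.
\end{proof}

To obtain the precise constant, we apply the sharp form of Lemma \ref{LP} to finitely many modes and pay the factor $2$ only on the tail.

\begin{lem}\label{LU}
For every probability measure $\gamma$ on $\Mo$ and every $N\ge1$,
$$\W_2(\gamma,\mu_0)\le A_N(\gamma)+3R_N(\gamma)+CN^kA_N(\gamma)^{3/2}.$$
\end{lem}

\begin{proof}
Write $A=A_N(\gamma)$, $R=R_N(\gamma)$ and $h=\sum_{m=1}^N\gamma(\psi_m)\psi_m$. By \eqref{poly}, $\varepsilon:=\|h\|_\infty\le CN^kA$.

If $\varepsilon>1/2$, then $\W_2(\gamma,\mu_0)\le D(2\varepsilon)^{3/2}$, which suffices. If $\varepsilon\le1/2$, then $\gamma'=(1+h)\mu_0$ is a probability measure with $\gamma'\ge(1-\varepsilon)\mu_0$. Also $\|\gamma'-\mu_0\|_{-1}=A$ and $\|\gamma-\gamma'\|_{-1}=R$. The triangle inequality and Lemma \ref{LP} give
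$$\W_2(\gamma,\mu_0)\le\frac{A+2R}{\sqrt{1-\varepsilon}}\le(1+\varepsilon)(A+2R)\le A+3R+\sqrt\varepsilon\,A.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{TU}(1)]
We may assume $\Sigma<\infty$. Apply Lemma \ref{LU} to $\gamma=L_\ell$, take $L^2(\Pp)$ norms and use Lemma \ref{LMo}. This gives
$$\sqrt\ell\,w(\ell)\le\sqrt{\Sigma_N}+3\sqrt{\Sigma-\Sigma_N}+CN^k\ell^{-1/4}.$$
Let $\ell\to\infty$ and then $N\to\infty$, and apply Proposition \ref{PR}. If $B\in\BB^\alpha$ and $d<2(1+\alpha)$, then $\Sigma<\infty$ by \eqref{weyl}.
\end{proof}

\begin{proof}[Proof of (2) and (3) in Theorem \ref{TU}]
Let $r\in(0,1/2]$. The coupling $L_\ell(\dd x)P_r^0(x,\dd y)$, stationarity and \eqref{disp} show that $\E\,\W_2(L_\ell,L_\ell P_r^0)^2\le Cr$. Moreover $(L_\ell P_r^0)(\psi_m)=\e^{-\theta_mr}L_\ell(\psi_m)$. By Lemma \ref{LP}, \eqref{m2} and \eqref{weyl},
$$w(\ell)^2\le Cr+\frac C\ell\sum_{m\ge1}\frac{\e^{-2\theta_mr}}{\theta_mb_m}
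\le Cr+\frac C\ell\sum_{m\ge1}m^{-\frac{2(1+\alpha)}d}\e^{-crm^{2/d}}.$$
By comparison with an integral, the last sum is at most $Cr^{1+\alpha-d/2}$ when $d>2(1+\alpha)$, and at most $C\log(1/r)$ when $d=2(1+\alpha)$. For large $\ell$, the choice $r=\ell^{-2/(d-2\alpha)}$ bounds $w(\ell)^2$ by $C\ell^{-2/(d-2\alpha)}$ and $C\ell^{-1}\log\ell$, respectively. Both rates are slower than $\ell^{-1}$, so Proposition \ref{PR} completes the proof.
\end{proof}

\section{Lower bounds: proof of Theorem \ref{TL}}

A single test function gives the converse of Lemma \ref{LU}. Its proof uses only the existence of shortest paths in $M$, which is why the shape of the boundary plays no role.

\begin{lem}\label{LL}
For every probability measure $\gamma$ on $\Mo$ and every $N\ge1$,
$$\W_2(\gamma,\mu_0)\ge A_N(\gamma)-CN^kA_N(\gamma)^{3/2}.$$
\end{lem}

\begin{proof}
Write $A=A_N(\gamma)$ and $W=\W_2(\gamma,\mu_0)$. We may assume $W<A$. The function $f=\sum_{m=1}^N\theta_m^{-1}\gamma(\psi_m)\psi_m$ satisfies
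$$\gamma(f)-\mu_0(f)=A^2,\qquad\|\nabla f\|=A,\qquad\|f\|_{C^{1,1/2}}\le CN^kA,$$
the last bound by \eqref{poly}. Integrating $|\nabla f|$ along a shortest path from $y$ to $x$, we find
$$f(x)-f(y)\le|\nabla f|(y)\,\rho(x,y)+CN^kA\,\rho(x,y)^{3/2}.$$
Integrate this against an optimal coupling of $\gamma(\dd x)$ and $\mu_0(\dd y)$. H\"older's inequality yields $A^2\le AW+CN^kAW^{3/2}$. Divide by $A$ and use $W<A$.
\end{proof}

\begin{proof}[Proof of (1) and (3) in Theorem \ref{TL}]
By Lemmas \ref{LL} and \ref{LMo}, for $\ell>1/b_1$ and $N\ge1$,
\begin{equation}\label{low}
\sqrt\ell\,w(\ell)\ge\Big(1-\frac1{b_1\ell}\Big)^{1/2}\sqrt{\Sigma_N}-CN^k\ell^{-1/4}.
\end{equation}
Letting $\ell\to\infty$ and then $N\to\infty$ gives $\liminf_{\ell\to\infty}\ell\,w(\ell)^2\ge\Sigma$, whether or not $\Sigma$ is finite.

If $B\in\BB_\alpha$ and $d=2(1+\alpha)$, then $\Sigma_N\ge c\log N$ by \eqref{weyl}. Take $N=\lceil\ell^{1/(4k)}\rceil$ in \eqref{low}. The last term stays bounded, so $\ell\,w(\ell)^2\ge c\log\ell$ for large $\ell$. In both cases Proposition \ref{PR} gives the assertion.
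\end{proof}

\begin{proof}[Proof of Theorem \ref{TL}(2)]
Since $\W_p\ge\W_1$ for $p\ge1$, we may assume $p\le1$. We show that most of the path lies close to a few of its own points, while most of $\mu_0$ does not.

Let $a,\ell$ be as in \eqref{al}, let $\delta\in(0,1\wedge D)$ and let $n\ge1$ be an integer. For a path $y=(y_s)_{0\le s\le\ell}$, define
$$\chi_y(x)=1\wedge\min_{0\le j<n}\frac{\rho(x,y_{j\ell/n})}\delta,\qquad
F(y)=\frac1\ell\int_0^\ell\chi_y(y_s)\,\dd s.$$
Then $|\chi_y(x)-\chi_y(x')|\le1\wedge(\rho(x,x')/\delta)\le\delta^{-p}\rho(x,x')^p$. By \eqref{vol}, $\mu_0(\chi_y)\ge1-C_1n\delta^d$ for a constant $C_1$. Taking $y=X^B_{a+\cdot}$, we get
\begin{equation}\label{test}
\delta^{-p}\,\W_p(\mu_t^B,\mu_0)\ge\mu_0(\chi_y)-\mu_t^B(\chi_y)\ge1-C_1n\delta^d-F(X^B_{a+\cdot})-\frac{2a}t.
\end{equation}

Next, $Q_s=\int P_u^0\,\eta_s(\dd u)$, so \eqref{disp}, \eqref{tilt} and the concavity of $B$ give
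$$\E\Big[1\wedge\frac{\rho(Y_0,Y_s)^2}{\delta^2}\Big]\le\int\Big(1\wedge\frac{Cu}{\delta^2}\Big)\eta_s(\dd u)
\le C\int\big(1-\e^{-u/\delta^2}\big)\eta_s(\dd u)\le CsB(\delta^{-2}).$$
Every time in $[0,\ell]$ follows a grid time by at most $\ell/n$. By stationarity, Jensen's inequality and $B\in\BB_\alpha$, it follows that $\E F(Y)\le C(t\delta^{-2\alpha}/n)^{1/2}$.

Now take $\delta=\varepsilon t^{-1/(d-2\alpha)}$ and $n=\lfloor(4C_1\delta^d)^{-1}\rfloor$, where $\varepsilon>0$ is fixed. For large $t$ we have $\E F(Y)\le C\varepsilon^{(d-2\alpha)/2}$, and we choose $\varepsilon$ so that this is at most $1/4$. Then \eqref{test} and Lemma \ref{LM} show that, for large $t$,
$$\inf_{T\ge t}\E^\nu[\W_p(\mu_t^B,\mu_0)\,|\,T<\sigma]\ge\delta^p\Big(\frac12-C\e^{-b_1a}-\frac{2a}t\Big)\ge\frac{\varepsilon^p}4\,t^{-\frac p{d-2\alpha}}.\qedhere$$
\end{proof}

\end{document}
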